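\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\res}{Res}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
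\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Partitions in totally real number fields]{Uniform Hardy--Ramanujan expansions for partitions in totally real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partitions, Totally real fields, Hecke $L$-functions, Special values}
\subjclass[2020]{Primary 11P82, Secondary 11R80, 11R42}

\begin{document}

\begin{abstract}
We treat Rademacher's problem of estimating the number $p_K(\alpha)$ of partitions of a totally positive integer $\alpha$, to all orders and uniformly over the totally real fields $K$ of a given degree $n$. If $\Delta$ is the discriminant, Meinardus's law for $\ln p_K(\alpha)$ holds whenever $N(\alpha)/\Delta^{1+n/2}\to\infty$, and a complete expansion of Hardy--Ramanujan type holds for $N(\alpha)\geq\Delta^{n+3/2+\varepsilon}$. Both exponents are optimal in every degree. For a fixed field, we express all terms of the expansion through Hecke $L$-functions. As an application, we show that if $K\neq\mathbb{Q}$, then $p_K(\alpha)$ is not asymptotic to any function of $N(\alpha)$.
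\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $K$ be a totally real number field of degree $n\geq2$, with discriminant $\Delta$, ring of integers $\OO$ and norm $N$. Let $\OO^+$ be the set of totally positive integers. For $\alpha\in\OO^+$, we denote by $p_K(\alpha)$ the number of ways of writing $\alpha$ as an unordered sum of elements of $\OO^+$. Over $\mathbb{Q}$, Hardy and Ramanujan \cite{HR} proved that
\begin{equation}
p(m)\sim\frac{1}{4\sqrt3\,m}\exp\left(\pi\sqrt{2m/3}\right). \label{eq:HR}
\end{equation}
At the International Congress of 1950, Rademacher \cite{Rad50} proposed the problem of estimating $p_K$. Meinardus treated real quadratic fields in \cite{Mei53}. He then proved in \cite[Satz 3]{Mei56} that, for any fixed $K$ and as $N(\alpha)\to\infty$,
\begin{equation}
\ln p_K(\alpha)\sim(n+1)X,\qquad X:=\left(\frac{\zeta(n+1)N(\alpha)}{\sqrt\Delta}\right)^{\frac1{n+1}}. \label{eq:meinardus}
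\end{equation}
Mitsui \cite{Mit} extended this work to fields with complex places. Our account of these papers follows \cite{SZ} and \cite{JKK}. A logarithmic law for an arbitrary fixed lattice and convex cone is due to B\'ar\'any, Bureaux and Lund \cite{BBL}.

Recent work on $p_K$ lets the field vary. Stern and Zindulka \cite{SZ} and Zindulka \cite{Zin} studied which values $p_K$ takes as $K$ runs over the real quadratic fields. In particular, $p_K(m)=p(m)$ for $K=\mathbb{Q}(\sqrt D)$ with $D>m^2$ squarefree (see \cite{SZ}). Thus (\ref{eq:meinardus}) can be uniform in $K$ only if $N(\alpha)$ is large in terms of $\Delta$. To our knowledge, no asymptotic formula uniform in $K$ has been given, even for $n=2$, and no complete asymptotic expansion has been given for any field other than $\mathbb{Q}$. We obtain both, and we determine how large $N(\alpha)$ has to be.

The tools are classical. Hecke characters were brought to this problem in \cite{Rad50,Mei53,Mit}, and we claim no novelty for that device or for the leading term of $p_K(\alpha)$ in a fixed field. Our uniform upper bounds use a dyadic decomposition of the kind that Skriganov \cite{Skr} applied to lattice points in boxes (see also \cite{TW}). For related uses of the saddle-point method, see \cite{Bur} and \cite{DT}.

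\subsection{Notation}
We view $K$ inside $\RR^n$ through its $n$ embeddings. Products and quotients of tuples are taken coordinatewise. We set $\one:=(1,\ldots,1)$, $N(\bz):=z_1\cdots z_n$, $\langle\bz,\bw\rangle:=\sum_jz_jw_j$ and $|\bz|:=\max_j|z_j|$. The lattice $\OO$ has covolume $\sqrt\Delta$. Its dual is the inverse different $\mathfrak{d}^{-1}$, and
\begin{equation}
|N(b)|\geq\Delta^{-1}\qquad(b\in\mathfrak{d}^{-1}\setminus\{0\}). \label{eq:norm_dual}
\end{equation}
For $0<\phi<\frac\pi2$, let $\Sigma_\phi$ be the set of $\bz\in(\mathbb{C}^\times)^n$ with $|\arg z_j|\leq\phi$ for all $j$. We write $\vartheta_j:=z_j\partial/\partial z_j$. \emph{Unless stated otherwise, constants depend only on $n$ and on the parameters shown as subscripts, and never on $K$.}

\begin{definition}
For $\Re(z_1),\ldots,\Re(z_n)>0$, we set
$$\theta(\bz):=\sum_{\lambda\in\OO^+}\ee^{-\langle\lambda,\bz\rangle},\qquad F(\bz):=\sum_{k\geq1}\frac{\theta(k\bz)}{k},$$
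so that $\ee^{F(\bz)}=1+\sum_{\alpha\in\OO^+}p_K(\alpha)\ee^{-\langle\alpha,\bz\rangle}$. We also set
$$\rho(\bz):=\theta(\bz)-\frac1{\sqrt\Delta N(\bz)},\qquad E(\bz):=F(\bz)-\frac{\zeta(n+1)}{\sqrt\Delta N(\bz)},\qquad Y(\bz):=\frac1{\Delta|N(\bz)|}.$$
\end{definition}

To each $\alpha\in\RR_{>0}^n$ we attach the number $X$ of (\ref{eq:meinardus}), together with
$$\bt_\alpha:=(X/\alpha_1,\ldots,X/\alpha_n),\qquad Y:=Y(\bt_\alpha),\qquad M:=\sqrt\Delta\,\ln^n(2+Y).$$
These quantities are related by
\begin{equation}
X=\zeta(n+1)\sqrt\Delta\,Y,\qquad N(\alpha)=\Delta X^nY=\zeta(n+1)^n\,\Delta^{1+\frac n2}\,Y^{n+1}. \label{eq:XY}
\end{equation}

\begin{definition}
\label{def:ck}
For $\alpha\in\OO^+$, we set
\begin{equation}
P_K(\alpha):=\frac{\zeta(n+1)}{\sqrt{(n+1)(2\pi)^n}}\,X^{-1-\frac n2}\exp\big((n+1)X+E(\bt_\alpha)\big). \label{eq:P}
\end{equation}
Let $g_k$ and $f_k$ be the homogeneous parts of degree $k$ in the Taylor series at $\bw=0$ of
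$$g(\bw):=\frac1{N(\one+\bw)}+\sum_{j=1}^n(1+w_j),\qquad f(\bw):=E\big(\bt_\alpha(\one+\bw)\big).$$
Thus $g_0=n+1$, $g_1=0$ and $g_2(\bw)=\frac12\sum_jw_j^2+\frac12(\sum_jw_j)^2$. We set
\begin{align*}
W(x,\bv)&:=\sum_{k\geq1}x^k\big(g_{k+2}(\ii\bv)+f_k(\ii\bv)\big),\\
c_k(\alpha)&:=\frac{\sqrt{n+1}}{(2\pi)^{n/2}}\int_{\RR^n}\ee^{-g_2(\bv)}\,[x^{2k}]\,\ee^{W(x,\bv)}\,\dd\bv,
\end{align*}
where $[x^{2k}]$ extracts the coefficient of $x^{2k}$.
\end{definition}

We have $c_0=1$. Each $c_k$ is a polynomial in the derivatives of $f$ at $0$ of order at most $2k$, with rational coefficients that depend only on $n$ and $k$.

\subsection{Main results}

The first theorem shows that (\ref{eq:meinardus}) holds uniformly in $K$ as $Y\to\infty$, that is, as $N(\alpha)/\Delta^{1+n/2}\to\infty$. In the same range it gives an asymptotic formula for $p_K(\alpha)$ itself.

\begin{maintheorem}
\label{th:saddle}
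\textup{(i)} For all $K$ and all $\alpha\in\OO^+$, we have
$$\ln p_K(\alpha)=(n+1)X+O\big(\sqrt\Delta\,\ln^n(2+Y)\big).$$
\textup{(ii)} There is $Y_0=Y_0(n)$ such that, if $Y\geq Y_0$, then $F(\bz)+\langle\alpha,\bz\rangle$ has exactly one critical point $\bt^*$ in $\RR_{>0}^n$, and
$$p_K(\alpha)=\frac{\sqrt\Delta\,\exp\big(F(\bt^*)+\langle\alpha,\bt^*\rangle\big)}{\sqrt{(2\pi)^n\det F''(\bt^*)}}\left(1+O\left(\frac1X\right)\right).$$
\end{maintheorem}

For larger norms, the implicit point $\bt^*$ can be replaced by $\bt_\alpha$.

\begin{maintheorem}
\label{th:expansion}
There is $C_0=C_0(n)$ such that, if $X\geq C_0M^2$, then $c_k(\alpha)\ll_kM^{2k}$ and, for every $J\geq1$,
$$p_K(\alpha)=P_K(\alpha)\left(\sum_{k=0}^{J-1}\frac{c_k(\alpha)}{X^k}+O_J\left(\frac{M^{2J}}{X^J}\right)\right).$$
In particular, for each $\varepsilon>0$, we have $p_K(\alpha)\sim P_K(\alpha)$ as $N(\alpha)\to\infty$, uniformly over all pairs $(K,\alpha)$ with $N(\alpha)\geq\Delta^{n+\frac32+\varepsilon}$.
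\end{maintheorem}

Neither exponent can be lowered, whatever the degree.

\begin{maintheorem}
\label{th:optimal}
Let $n\geq2$.

\textup{(i)} For every $C>0$ there is $\delta>0$ such that infinitely many totally real fields of degree $n$ contain some $\alpha\in\OO^+$ with
$$N(\alpha)\geq C\Delta^{1+\frac n2},\qquad|\ln p_K(\alpha)-(n+1)X|\geq\delta X.$$

\textup{(ii)} For every $\varepsilon>0$ there is a sequence of pairs $(K,\alpha)$, with $K$ of degree $n$, along which
$$\Delta\to\infty,\qquad N(\alpha)\geq\Delta^{n+\frac32-\varepsilon},\qquad p_K(\alpha)/P_K(\alpha)\to0.$$
\end{maintheorem}

We now fix $K$ and evaluate $E$. Let $U$ be the group of totally positive units and $R$ its regulator. We write $\bz^{\ii\tau}:=\prod_jz_j^{\ii\tau_j}$ and $N(\bz)^{s}:=\prod_jz_j^s$. Let $\mathcal{L}$ be the lattice, of rank $n-1$, of all $\tau\in\RR^n$ such that $\sum_j\tau_j=0$ and $u^{\ii\tau}=1$ for all $u\in U$.

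\begin{definition}
For $\tau\in\mathcal{L}$, let $L(s,\tau)$ be the meromorphic continuation of $\sum_{\lambda\in\OO^+/U}\lambda^{-\ii\tau}N(\lambda)^{-s}$. Thus $Z(s):=L(s,0)$ is the partial zeta function of the narrow principal class. For $m\in\ZZ_{\geq0}$, we set
\begin{align}
\Psi(s,\tau)&:=\zeta(1+ns)\,L(s,\tau)\prod_{j=1}^n\Gamma(s+\ii\tau_j),\nonumber\\
E_m(\bz)&:=\frac1R\sum_{\tau\in\mathcal{L}}\bz^{-\ii\tau}\sum_{\Re(s_0)=-m}\res_{s=s_0}\Psi(s,\tau)N(\bz)^{-s}. \label{eq:Em}
\end{align}
For $\bt\in\RR_{>0}^n$ and $\ell=-\ln N(\bt)$, we write $E_0(\bt)=Q(\ell)+\Phi(\bt)$, where $Q(\ell)$ is the term $\tau=0$.
\end{definition}

\begin{maintheorem}
\label{th:fixed}
Fix $K$.

\textup{(i)} The series over $\tau$ in \textup{(\ref{eq:Em})} converges absolutely on $\Sigma_{\pi/4}$. For $J\geq0$ and $\bz\in\Sigma_{\pi/4}$ with $\ell:=-\ln|N(\bz)|\geq4$, we have
$$E(\bz)=\sum_{m=0}^{J-1}E_m(\bz)+O_{K,J}\big(\ell^n\ee^{-J\ell}\big).$$

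\textup{(ii)} The function $Q$ is a polynomial of the form
$$Q(\ell)=\frac1{nR}\left(Z(0)\frac{\ell^n}{n!}+Z'(0)\frac{\ell^{n-1}}{(n-1)!}\right)+(\text{terms of degree at most }n-2).$$

\textup{(iii)} If $n\geq4$, then $\Phi(\bt)=o(\ell^{n-2})$ as $\ell\to\infty$. If $n\leq3$, then $\Phi$ is bounded and equals the absolutely convergent trigonometric series
\begin{align}
\Phi(\bt)=\frac1R\sum_{\tau\neq0}\bt^{-\ii\tau}\Bigg[&\frac{L(0,\tau)}n\prod_{j=1}^n\Gamma(\ii\tau_j) \label{eq:Phi}\\
&+\sum_{j=1}^nN(\bt)^{\ii\tau_j}\zeta(1-\ii n\tau_j)L(-\ii\tau_j,\tau)\prod_{k\neq j}\Gamma(\ii\tau_k-\ii\tau_j)\Bigg].\nonumber
\end{align}
\end{maintheorem}

By Cauchy's estimates, (i) may be differentiated. Theorems \ref{th:expansion} and \ref{th:fixed} therefore express $p_K(\alpha)$, to any order, through Hecke $L$-functions. At first order, with $\ell=\ln\big(X\sqrt\Delta/\zeta(n+1)\big)$, they give
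$$p_K(\alpha)=\frac{\zeta(n+1)\exp\big((n+1)X+Q(\ell)+\Phi(\bt_\alpha)\big)}{\sqrt{(n+1)(2\pi)^n}\;X^{1+n/2}}\left(1+O_K\left(\frac{\ell^{2n}}X\right)\right).$$
Formally setting $n=1$, $R=1$, $Z=\zeta$ and $\Phi=0$ returns (\ref{eq:HR}). By the formulas of Shintani \cite{Shi76,Shi77}, $Z(0)$ is an explicit rational number, and $Z'(0)$ can be written with Barnes multiple gamma functions.

\begin{example}
Suppose that $K$ has narrow class number one and regulator $R_K$. Then $R=2^{n-1}R_K$, and $Z(s)=\zeta_K(s)\sim-\frac12R_Ks^{n-1}$ at $s=0$. Hence $Q(\ell)=-\ell/(n2^n)+\mathrm{const}$. For the cubic field $K=\mathbb{Q}(\cos\frac{2\pi}7)$, where $\Delta=49$, we obtain
$$p_K(\alpha)\asymp N(\alpha)^{-\frac{61}{96}}\exp\left(4\pi\left(\frac{N(\alpha)}{630}\right)^{\frac14}\right).$$
\end{example}

The term $\Phi$ can never be dropped.

\begin{maintheorem}
\label{th:norm}
For every totally real field $K\neq\mathbb{Q}$, there are $c>0$ and pairs $\alpha,\alpha'\in\OO^+$ of equal and arbitrarily large norm such that $p_K(\alpha)\geq(1+c)\,p_K(\alpha')$. Hence $p_K(\alpha)$ is not asymptotic to any function of $N(\alpha)$.
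\end{maintheorem}

\begin{remark}
We give no asymptotic formula when $N(\alpha)/\Delta^{1+n/2}$ is small, and we do not decide whether $\Phi$ is bounded for $n\geq4$.
\end{remark}

\subsection{Layout of the paper}

In \S\ref{section:upper} we prove that $E$ is at most $\sqrt\Delta$ times a power of a logarithm, uniformly in $K$. In \S\ref{section:saddle} we insert this bound into the saddle-point method and prove Theorems \ref{th:saddle} and \ref{th:expansion}.

In \S\ref{section:lower} we show that the factor $\sqrt\Delta$ is attained when the different is principal, which gives Theorem \ref{th:optimal}. The technical lemma behind this lower bound is proved in \S\ref{section:annex}.

In \S\ref{section:fixed} we prove Theorem \ref{th:fixed} by Mellin inversion. In \S\ref{section:norm} we combine it with the lower bound to prove Theorem \ref{th:norm}.

\section{Uniform upper bounds for \texorpdfstring{$E(\bz)$}{E(z)}}
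\label{section:upper}

For $k\geq0$, we set $\omega_k(V):=V^{1/n}$ if $0<V\leq1$, and $\omega_k(V):=(1+\ln V)^k$ if $V\geq1$. This section proves the following bounds.

\begin{proposition}
\label{prop:upper}
For $\bz\in\Sigma_\phi$, we have
$$\rho(\bz)\ll_\phi\sqrt\Delta\,\omega_{n-1}(Y(\bz)),\qquad E(\bz)\ll_\phi\sqrt\Delta\,\omega_n(Y(\bz)).$$
The same bounds hold after applying any fixed product of the operators $\vartheta_j$.
\end{proposition}

\subsection{Lemmata}

For a Schwartz function $\varphi$ on $\RR^n$, we set $\widehat\varphi(\xi):=\int\varphi(\bx)\ee^{-2\pi\ii\langle\bx,\xi\rangle}\dd\bx$ and $\|\varphi\|:=\sup_\xi|\xi|^{2n}|\widehat\varphi(\xi)|$.

\begin{lemma}
\label{lem:poisson}
Let $\bt\in\RR_{>0}^n$ and $V:=Y(\bt)$. If $\xi\in\RR^n$ minimizes $|\cdot|$ in its class modulo $\bt^{-1}\mathfrak{d}^{-1}$, then
$$\sum_{\bx\in\bt\OO}\varphi(\bx)\ee^{-2\pi\ii\langle\bx,\xi\rangle}=\sqrt\Delta\,V\big(\widehat\varphi(\xi)+O(\|\varphi\|V^{-2})\big).$$
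\end{lemma}

\begin{proof}
The lattice $\bt\OO$ has covolume $(\sqrt\Delta V)^{-1}$ and dual $\Lambda:=\bt^{-1}\mathfrak{d}^{-1}$. By Poisson summation, the left-hand side equals $\sqrt\Delta V\sum_{\gamma\in\Lambda}\widehat\varphi(\gamma+\xi)$. Minimality gives $|\gamma+\xi|\geq|\gamma|/2$. By (\ref{eq:norm_dual}), each nonzero $\gamma\in\Lambda$ has $|N(\gamma)|\geq V$, and so $|\gamma|\geq V^{1/n}$. Hence $\Lambda$ has $O(2^{kn})$ points with $|\gamma|\leq2^kV^{1/n}$, and $\sum_{\gamma\neq0}|\gamma|^{-2n}\ll V^{-2}$.
\end{proof}

\begin{lemma}
\label{lem:small}
If $\bt\in\RR_{>0}^n$ and $Y(\bt)\leq1$, then $\theta(\bt)\ll\sqrt\Delta\,Y(\bt)^{1/n}$.
\end{lemma}

\begin{proof}
If $Y(\bt)=1$, we apply Lemma \ref{lem:poisson} with $\xi=0$ to a fixed nonnegative Schwartz function equal to $\ee^{-\langle\one,\bx\rangle}$ on $\RR_{>0}^n$. Next, $\theta(\bt)=\sum_\lambda(\ee^{\langle\lambda,\bt\rangle}-1)^{-1}$, where $\lambda$ runs over the primitive lattice vectors in $\OO^+$. For $c\geq1$ we have $\ee^{cx}-1\geq c(\ee^x-1)$, so $\theta(c\bt)\leq\theta(\bt)/c$. Since $Y(c\bt)=c^{-n}Y(\bt)$, the general case follows.
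\end{proof}

\begin{lemma}
\label{lem:approx}
If $\bt\in\RR_{>0}^n$ and $Y(\bt)\geq1$, then there is $\alpha\in\OO^+$ such that
$$\ln t_{\alpha,j}-\ln t_j\ll\frac1{\sqrt\Delta\,Y(\bt)}\qquad(1\leq j\leq n).$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:poisson} to the translates of a fixed bump function supported in the unit cube. We obtain $C=C(n)$ such that every axis-parallel box of volume at least $C^n\Delta$ meets $\OO$. Let $X_0:=\zeta(n+1)\sqrt\Delta\,Y(\bt)$ and $\bx:=X_0/\bt$. Then $\bt_\bx=\bt$ and $N(\bx)=\Delta X_0^nY(\bt)$. So the box $\prod_j[x_j,(1+C/X_0)x_j]$ contains some $\alpha\in\OO$, and this $\alpha$ has the required property.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

Fix a smooth function $\chi\geq0$, supported in $[\frac12,2]$, such that $\sum_{a\in\ZZ}\chi(2^{-a}x)=1$ for $x>0$. For $\ba\in\ZZ^n$, we set
$$\bt^{(\ba)}:=\big(2^{-a_j}|z_j|\big)_{1\leq j\leq n},\qquad\varphi_\ba(\bx):=\prod_{j=1}^n\chi(x_j)\exp\left(-2^{a_j}x_j\frac{z_j}{|z_j|}\right),$$
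and $V_\ba:=Y(\bt^{(\ba)})=2^{a_1+\cdots+a_n}Y(\bz)$. The sum $\sum_\ba\varphi_\ba(\bt^{(\ba)}\bx)$ equals $\ee^{-\langle\bx,\bz\rangle}$ on $\RR_{>0}^n$ and vanishes elsewhere. Summing it over $\OO$, and integrating it over $\RR^n$, we find
$$\rho(\bz)=\sum_{\ba\in\ZZ^n}\rho_\ba,\qquad\rho_\ba:=\sum_{\bx\in\bt^{(\ba)}\OO}\varphi_\ba(\bx)-\sqrt\Delta\,V_\ba\,\widehat\varphi_\ba(0).$$
Since $\Re(z_j)\geq|z_j|\cos\phi$, the derivatives of $\varphi_\ba$ of order at most $2n$ are $O_\phi(d_\ba)$, where $d_\ba:=\prod_j\min(1,4^{-a_j})$. There are two cases.
\begin{enumerate}
\item[i)] If $V_\ba\geq1$, then Lemma \ref{lem:poisson} gives $\rho_\ba\ll_\phi\sqrt\Delta\,d_\ba V_\ba^{-1}$.
\item[ii)] If $V_\ba\leq1$, then Lemma \ref{lem:small} gives $\rho_\ba\ll_\phi d_\ba\big(\theta(\bt^{(\ba)})+\sqrt\Delta\,V_\ba\big)\ll\sqrt\Delta\,d_\ba V_\ba^{1/n}$.
\end{enumerate}
The function $\psi(V):=\min(V^{-1},V^{1/n})$ satisfies $\psi(2V)\leq2\psi(V)$. Thanks to the factor $d_\ba$, we may therefore restrict to $a_1,\ldots,a_n\leq0$ at the cost of a constant. This gives
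$$\rho(\bz)\ll_\phi\sqrt\Delta\sum_{k\geq0}(k+1)^{n-1}\psi\big(2^{-k}Y(\bz)\big)\ll\sqrt\Delta\,\omega_{n-1}(Y(\bz)).$$
The bound for $E$ now follows from $Y(k\bz)=k^{-n}Y(\bz)$ and
\begin{equation}
E(\bz)=\sum_{k\geq1}\frac{\rho(k\bz)}k. \label{eq:E_rho}
\end{equation}
The bounds for derivatives follow from Cauchy's estimates in the variables $\ln z_j$, applied in a slightly larger sector. \qed

\section{Computation of \texorpdfstring{$p_K(\alpha)$}{the partition function}}
\label{section:saddle}

In this section, $\alpha\in\OO^+$ and $\bt:=\bt_\alpha$. With $f$ and $g$ as in Definition \ref{def:ck}, we set
$$S(\bw):=F\big(\bt(\one+\bw)\big)+\langle\alpha,\bt(\one+\bw)\rangle=Xg(\bw)+f(\bw).$$
If $Y\geq1$, then $M\geq1$, and Proposition \ref{prop:upper} gives
\begin{equation}
f(\bw)\ll M\qquad(\bw\in\mathbb{C}^n,\ |\bw|\leq\tfrac12). \label{eq:f_bound}
\end{equation}
Moreover, $M/X\ll Y^{-1}\ln^n(2+Y)$, which tends to $0$ uniformly in $K$ as $Y\to\infty$.

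\subsection{Reduction to a neighborhood of the origin}

\begin{lemma}
\label{lem:local}
Let $0<\delta\leq\frac18$. There are $c>0$ and $Y_0\geq1$, depending only on $n$ and $\delta$, such that for $Y\geq Y_0$ and all real $\bw$ with $|\bw|\leq\frac18$,
$$p_K(\alpha)=\frac1{(2\pi)^n\sqrt\Delta\,Y}\int_{|\bu|\leq\delta}\ee^{S(\bw+\ii\bu)}\dd\bu+O\big(\ee^{S(\bw)-cX}\big).$$
\end{lemma}

\begin{proof}
By orthogonality, $p_K(\alpha)$ is the mean of $\bu\mapsto\ee^{S(\bw+\ii\bu)}$ over the torus $\RR^n/2\pi\bt^{-1}\mathfrak{d}^{-1}$, which has volume $(2\pi)^n\sqrt\Delta\,Y$. Nonzero periods satisfy $|\bu|\geq2\pi Y^{1/n}$, so the cube $|\bu|\leq\delta$ embeds in the torus.

Any other point of the torus has a representative $\bu$ with $|\bu|$ minimal and $|\bu|>\delta$. Let $\varphi(\bx):=\prod_j\chi(x_j)$. Keeping only the term $k=1$ in the definition of $F$, and then using Lemma \ref{lem:poisson}, we get
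\begin{align*}
S(\bw)-\Re S(\bw+\ii\bu)&\geq\sum_{\bx\in\bt\OO^+}\ee^{-\langle\bx,\one+\bw\rangle}\big(1-\cos\langle\bx,\bu\rangle\big)\\
&\gg\sum_{\bx\in\bt\OO}\varphi(\bx)\big(1-\cos\langle\bx,\bu\rangle\big)\\
&=\sqrt\Delta\,Y\left(\widehat\varphi(0)-\Re\,\widehat\varphi\left(\frac{\bu}{2\pi}\right)+O(Y^{-2})\right).
\end{align*}
Since $\sup_{|\xi|\geq\delta/2\pi}|\widehat\varphi(\xi)|<\widehat\varphi(0)$, this is $\gg_\delta X$ when $Y$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{th:saddle}}

Assume first that $Y\geq Y_0$, with $Y_0$ large. The Hessian $g''(0)$ is positive definite, with determinant $n+1$. By (\ref{eq:f_bound}), there is a fixed real ball around $0$ on which all eigenvalues of $S''$ are $\asymp X$. Also $\nabla S(0)=\nabla f(0)\ll M$. Hence $S$ has a critical point $\bw^*\ll M/X$ in this ball, and
\begin{equation}
S(0)-S(\bw^*)\asymp\frac{|\nabla f(0)|^2}X. \label{eq:drop}
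\end{equation}
We set $\bt^*:=\bt(\one+\bw^*)$. Since $\OO^+$ spans $\RR^n$, the function $F$ is strictly convex on $\RR_{>0}^n$, so there is no other critical point.

Let $q(\bu):=\frac12\langle S''(\bw^*)\bu,\bu\rangle\asymp X|\bu|^2$. For $|\bu|\leq\frac18$, Taylor's formula gives
$$S(\bw^*+\ii\bu)=S(\bw^*)-q(\bu)+\ii Xh(\bu)+O(X|\bu|^4),$$
where $h$ is a real cubic form with bounded coefficients. If $\delta=\delta(n)$ is small and $|\bu|\leq\delta$, it follows that
$$\ee^{S(\bw^*+\ii\bu)-S(\bw^*)}=\ee^{-q(\bu)}\big(1+\ii Xh(\bu)\big)+O\left(\big(X|\bu|^4+X^2|\bu|^6\big)\ee^{-q(\bu)/2}\right).$$
The term containing $h$ is odd and integrates to zero. By Lemma \ref{lem:local},
\begin{equation}
p_K(\alpha)=\frac{\ee^{S(\bw^*)}}{\sqrt\Delta\,Y\sqrt{(2\pi)^n\det S''(\bw^*)}}\left(1+O\left(\frac1X\right)\right). \label{eq:saddle}
\end{equation}
This proves (ii), because $\det S''(\bw^*)=N(\bt)^2\det F''(\bt^*)$ and $YN(\bt)=\Delta^{-1}$.

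We also have $\det S''(\bw^*)=(n+1)X^n(1+O(M/X))$ and $S(0)=(n+1)X+E(\bt)$. Comparing (\ref{eq:saddle}) with (\ref{eq:P}) gives
\begin{equation}
\ln\frac{P_K(\alpha)}{p_K(\alpha)}=S(0)-S(\bw^*)+O\left(\frac MX\right). \label{eq:compare}
\end{equation}
By (\ref{eq:drop}), it follows that
\begin{equation}
\ln p_K(\alpha)=(n+1)X+E(\bt)+O\left(\ln X+\frac{M^2}X\right). \label{eq:log}
\end{equation}
Each of $E(\bt)$, $\ln X$ and $M^2/X$ is $O(M)$, so (i) holds for $Y\geq Y_0$.

If $Y<Y_0$, then $X\ll\sqrt\Delta\ll M$. The point $\bt':=Y^{1/n}\bt$ satisfies $Y(\bt')=1$, so Proposition \ref{prop:upper} gives
$$0\leq\ln p_K(\alpha)\leq F(\bt')+\langle\alpha,\bt'\rangle=F(\bt')+nXY^{1/n}\ll\sqrt\Delta.$$
Thus (i) holds in this case too. \qed

\subsection{Proof of Theorem \ref{th:expansion}}

We apply Lemma \ref{lem:local} with $\bw=0$ and with a small $\delta=\delta(n)$ chosen below. This is allowed for large $C_0$, since $X\geq C_0M^2$ implies $Y\gg C_0$. Set $x_0:=X^{-1/2}$, so that $x_0M\leq1$. We have
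$$S(\ii x_0\bv)=S(0)-g_2(\bv)+W(x_0,\bv),$$
and the substitution $\bu=x_0\bv$ gives
\begin{equation}
\frac{p_K(\alpha)}{P_K(\alpha)}=\frac{\sqrt{n+1}}{(2\pi)^{n/2}}\int_{|\bv|\leq\delta/x_0}\ee^{-g_2(\bv)+W(x_0,\bv)}\dd\bv+O_J(X^{-J}). \label{eq:ratio}
\end{equation}
By (\ref{eq:f_bound}) and Cauchy's estimates, $g_k(\ii\bv)\ll(2|\bv|)^k$ and $f_k(\ii\bv)\ll M(2|\bv|)^k$, uniformly in $k$. Hence, for $0\leq x\leq x_0$ and $|\bv|\leq\delta/x_0$,
$$W(x,\bv)\ll\delta|\bv|^2+|\bv|,\qquad\partial_x^kW(x,\bv)\ll_k|\bv|^{k+2}+M|\bv|^k\quad(k\geq1).$$
We choose $\delta$ so small that $|W|\leq\frac12g_2(\bv)+O(1)$. In the same range, we then have
\begin{equation}
\partial_x^k\ee^{W(x,\bv)}\ll_kM^k(1+|\bv|)^{3k}\ee^{g_2(\bv)/2}. \label{eq:W_deriv}
\end{equation}

Now expand $\ee^{W(x_0,\bv)}$ by Taylor's formula in $x$, up to order $2J-1$. By (\ref{eq:W_deriv}), the remainder contributes $O_J((x_0M)^{2J})$ to (\ref{eq:ratio}). The coefficient $[x^k]\,\ee^{W(x,\bv)}$ is a polynomial in $\bv$ of the same parity as $k$, with coefficients $O_k(M^k)$. So the odd $k$ contribute nothing. For even $k$, extending the integral to $\RR^n$ costs $O_J(X^{-J})$ and produces $c_{k/2}(\alpha)x_0^k$. This proves the expansion and the bound for $c_k$.

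Finally, suppose that $N(\alpha)\geq\Delta^{n+\frac32+\varepsilon}$. Then $X^{n+1}\geq\Delta^{n+1+\varepsilon}$ and $X^{n+1}\geq N(\alpha)^{1/2}$. Hence $M^2/X\to0$ uniformly as $N(\alpha)\to\infty$. \qed

\section{Optimality of the two ranges}
\label{section:lower}

\subsection{A lower bound for \texorpdfstring{$E(\bz)$}{E(z)}}

Let $T:=\vartheta_2-\vartheta_1$. This operator commutes with coordinatewise dilations and annihilates every function of $N(\bz)$. In this subsection, we fix $\kappa\geq1$ and assume that
\begin{equation}
\text{there is }b\in\mathfrak{d}^{-1}\text{ such that }\Delta|N(b)|=\kappa. \label{eq:kappa}
\end{equation}
Constants may now depend on $\kappa$ as well as on $n$. The following lemma is proved in \S\ref{section:annex}.

\begin{lemma}
\label{lem:rho_lower}
There is $B_1=B_1(n,\kappa)>0$ such that, for every $V\geq3$, some $\bt_0\in\RR_{>0}^n$ satisfies
$$\frac V{2^{n-1}\kappa}\leq Y(\bt_0)\leq V,\qquad|T\rho(\bt_0)|\gg\sqrt\Delta\,(\ln V)^{-B_1}.$$
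\end{lemma}

We pass from $\rho$ to $E$ by M\"obius inversion.

\begin{proposition}
\label{prop:lower}
There is $B=B(n,\kappa)$ with the following property. Let $0<\varepsilon<1$, and let $V$ be large in terms of $n$, $\kappa$ and $\varepsilon$. Then there are $\bt,\bt'\in\RR_{>0}^n$ such that $V^{1-\varepsilon}\leq Y(\bt)=Y(\bt')\leq V$ and
$$|TE(\bt)|\geq\sqrt\Delta\,(\ln V)^{-B},\qquad|E(\bt')|\geq\sqrt\Delta\,(\ln V)^{-B}.$$
\end{proposition}

\begin{proof}
Take $\bt_0$ from Lemma \ref{lem:rho_lower}, and set $h(x):=(TE)(x\bt_0)$. By Proposition \ref{prop:upper},
$$|h(x)|+x|h'(x)|\ll\sqrt\Delta\,\omega_n(V/x^n)\qquad(x\geq1).$$
The same proposition shows that $T\rho(k\bt_0)$ decays like $1/k$. We may therefore invert (\ref{eq:E_rho}), which gives
$$T\rho(\bt_0)=\sum_{k\geq1}\frac{\mu(k)}kh(k).$$
The prime number theorem with its classical error term gives $\sum_{k\leq x}\mu(k)/k\ll_A(\ln x)^{-A}$ for $x\geq2$ and every $A>0$. Let $k_0:=V^{\varepsilon/2n}$. By partial summation,
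\begin{align*}
\sum_{k>k_0}\frac{\mu(k)}kh(k)&\ll_{A,\varepsilon}(\ln V)^{-A}\left(|h(k_0)|+\int_1^\infty|h'(x)|\,\dd x\right)\\
&\ll\sqrt\Delta\,(\ln V)^{n+1-A}.
\end{align*}
For $A=B_1+n+2$ and $V$ large, this tail is at most $\frac12|T\rho(\bt_0)|$. Hence some $k\leq k_0$ satisfies $|h(k)|\geq\sqrt\Delta\,(\ln V)^{-B_2}$, where $B_2:=B_1+2$. We take $\bt:=k\bt_0$. Then $V^{1-\varepsilon/2}\ll Y(\bt)\leq V$, as required.

Next, let $\bt(x):=(t_1\ee^{-x},t_2\ee^x,t_3,\ldots,t_n)$, so that $Y(\bt(x))=Y(\bt)$. The function $x\mapsto E(\bt(x))$ has derivative $TE(\bt)$ at $0$, and its second derivative is $O(\sqrt\Delta\ln^nV)$. For $x=(\ln V)^{-B_2-n-1}$ and $V$ large, Taylor's formula gives
$$|E(\bt(x))-E(\bt)|\geq\tfrac12\sqrt\Delta\,(\ln V)^{-2B_2-n-1}.$$
So one of $\bt$ and $\bt(x)$ can serve as $\bt'$, with $B=2B_2+n+2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:optimal}}

By Kedlaya \cite[Theorem 1.1]{Ked}, infinitely many squarefree integers are discriminants of monic irreducible polynomials $h\in\ZZ[x]$ of degree $n$ with $n$ real roots. If $\xi$ is a root of such a polynomial and $K=\mathbb{Q}(\xi)$, then $\OO=\ZZ[\xi]$, and $\mathfrak{d}^{-1}$ is generated by $1/h'(\xi)$. So (\ref{eq:kappa}) holds with $\kappa=1$. We let $K$ run over these fields, with $\Delta\to\infty$.

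By Lemma \ref{lem:approx}, each point given by Proposition \ref{prop:lower} can be replaced by a nearby point $\bt_\alpha$ with $\alpha\in\OO^+$. This changes $Y$ by a bounded factor. By Proposition \ref{prop:upper}, it changes $E$ and $TE$ by $O(1)$.

(i) Fix a large $V$ and apply Proposition \ref{prop:lower} with $\varepsilon=\frac12$. For large $\Delta$, we obtain $\alpha\in\OO^+$ such that
$$V^{1/2}\ll Y\ll V,\qquad|E(\bt_\alpha)|\geq\tfrac12\sqrt\Delta\,(\ln V)^{-B}.$$
If $V$ is large enough, then $Y\geq Y_0$, and $N(\alpha)\geq C\Delta^{1+n/2}$ by (\ref{eq:XY}). In (\ref{eq:log}) we have $M^2/X\ll\sqrt\Delta\,V^{-1/2}\ln^{2n}V$, and $\ln X=o(\sqrt\Delta)$ as $\Delta\to\infty$. Taking first $V$ and then $\Delta$ large, we find
$$|\ln p_K(\alpha)-(n+1)X|\geq\tfrac14\sqrt\Delta\,(\ln V)^{-B}\gg\frac X{V(\ln V)^B}.$$

(ii) We may assume that $\varepsilon<1$. Let $\varepsilon':=\varepsilon/(2n+2)$, and apply Proposition \ref{prop:lower} with $\varepsilon'$ and $V=\Delta^{1/2-\varepsilon'}$. We obtain $\alpha\in\OO^+$ such that
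$$\Delta^{\frac12-\frac32\varepsilon'}\ll Y\ll\Delta^{\frac12-\varepsilon'},\qquad|\nabla f(0)|\geq\tfrac12|TE(\bt_\alpha)|\gg\sqrt\Delta\,(\ln\Delta)^{-B}.$$
By (\ref{eq:XY}), we have $N(\alpha)\gg\Delta^{n+\frac32-\frac34\varepsilon}$ and $X\ll\Delta^{1-\varepsilon'}$. Then (\ref{eq:drop}) and (\ref{eq:compare}) give
$$\ln\frac{P_K(\alpha)}{p_K(\alpha)}\gg\Delta^{\varepsilon'}(\ln\Delta)^{-2B},$$
which tends to infinity. \qed

\section{Computation of \texorpdfstring{$E(\bz)$}{E(z)} for a fixed field}
\label{section:fixed}

In this section and the next, constants may depend on $K$.

\subsection{Mellin inversion}

The function $L(s,\tau)$ is the mean of the $L$-functions of the finitely many unitary ideal characters that extend $(\lambda)\mapsto\lambda^{-\ii\tau}$, where $\lambda$ is totally positive. We use two standard facts from Hecke's theory (see \cite{Hec20,Rad59}).
\begin{enumerate}
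\item[i)] The function $L(s,\tau)$ is entire if $\tau\neq0$. The only pole of $Z(s)$ is a simple pole at $s=1$, with residue $R/\sqrt\Delta$.
\item[ii)] In each vertical strip, and away from that pole, $L(s,\tau)$ is bounded by a polynomial in $|s|+|\tau|$.
\end{enumerate}

Let $y=\Im(s)$. Since $\sum_j\tau_j=0$, we have $\sum_j|y+\tau_j|\gg|y|+|\tau|$. For $\bz\in\Sigma_{\pi/4}$, we also have
$$|\bz^{-\ii\tau}N(\bz)^{-s}|\leq|N(\bz)|^{-\Re(s)}\exp\Big(\frac\pi4\sum_j|y+\tau_j|\Big).$$
By Stirling's formula and ii), there is $c>0$ such that, for $m\in\ZZ_{\geq0}$ and $|\Re(s)+m|\leq\frac12$,
\begin{equation}
\Psi(s,\tau)\bz^{-\ii\tau}N(\bz)^{-s}\ll_m\frac{\ee^{-c(|y|+|\tau|)}}{|N(\bz)|^{\Re(s)}}\prod_{j=0}^n\left(1+\frac1{|s+m+\ii\tau_j|}\right), \label{eq:Psi_bound}
\end{equation}
where we set $\tau_0:=0$. The same bound, without the product, holds for $\frac12\leq\Re(s)\leq2$ away from $s=1$.

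Unfolding the sum over $\OO^+$ gives, for $\Re(s)>1$,
$$\int_{\RR_{>0}^n/U}F(\bt)N(\bt)^s\bt^{\ii\tau}\,\frac{\dd t_1\cdots\dd t_n}{t_1\cdots t_n}=\Psi(s,\tau).$$
The group $\RR_{>0}^n/U$ is the product of a line, with coordinate $\ln N(\bt)$, and a torus of volume $R$ with character group $\mathcal{L}$. Fourier inversion on this group, followed by analytic continuation in $\bz$, gives
\begin{equation}
F(\bz)=\frac1R\sum_{\tau\in\mathcal{L}}\frac{\bz^{-\ii\tau}}{2\pi\ii}\int_{\Re(s)=2}\Psi(s,\tau)N(\bz)^{-s}\,\dd s\qquad(\bz\in\Sigma_{\pi/4}). \label{eq:mellin}
\end{equation}

The poles of $\Psi(\cdot,\tau)$ on the line $\Re(s)=0$ lie among the points $-\ii\tau_0,\ldots,-\ii\tau_n$. The next lemma limits how these points can cluster.

\begin{lemma}
\label{lem:cluster}
There is $c_1>0$ such that the following hold for all $\tau\in\mathcal{L}\setminus\{0\}$.

\textup{(i)} An interval of length $c_1$ contains at most $n-1$ of the numbers $\tau_0,\ldots,\tau_n$, counted with multiplicity.

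\textup{(ii)} If $n\geq3$, then no value occurs more than $n-2$ times among $\tau_0,\ldots,\tau_n$.
\end{lemma}

\begin{proof}
(i) If $n$ of these numbers lie in such an interval, then $\tau_0=0$ and $\sum_j\tau_j=0$ force $|\tau|\leq nc_1$. For small $c_1$ this is impossible, since $\mathcal{L}$ is discrete.

(ii) Suppose that some value occurs at least $n-1$ times. Then either $n-1$ of the numbers $\tau_1,\ldots,\tau_n$ are equal, or $n-2$ of them vanish.

In the first case, $u^{\ii\tau}=u_j^{\ii a}$ for all $u\in U$, for some $j$ and some $a\neq0$. Then $u\mapsto\ln u_j$ embeds $U$ in a cyclic group, although $U$ has rank $n-1\geq2$.

In the second case, $u^{\ii\tau}=(u_j/u_k)^{\ii a}$ with $j\neq k$ and $a\neq0$. So the map $u\mapsto u_j/u_k$ has cyclic image. Its kernel lies in the proper subfield on which the $j$-th and $k$-th embeddings agree, and so has rank at most $\frac n2-1$. Thus $n-1\leq\frac n2$, which contradicts $n\geq3$.
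\end{proof}

\subsection{Proof of Theorem \ref{th:fixed}}

(i) The term of index $\tau$ in (\ref{eq:Em}) is a difference of two integrals over the lines $\Re(s)=-m\pm\frac12$. So the series converges absolutely, by (\ref{eq:Psi_bound}).

For $\ell\geq4$, the same term is an integral over the boundary of the union of the discs of radius $1/\ell$ centered at $-m-\ii\tau_0,\ldots,-m-\ii\tau_n$. This contour has length $O(1/\ell)$. On it, $|N(\bz)|^{-\Re(s)}\ll\ee^{-m\ell}$, and each of the $n+1$ factors of the product in (\ref{eq:Psi_bound}) is $O(\ell)$. Hence $E_m(\bz)\ll_m\ell^n\ee^{-m\ell}$.

We now move the line of integration in (\ref{eq:mellin}) to $\Re(s)=-J-\frac12$. The pole at $s=1$ contributes $\zeta(n+1)/(\sqrt\Delta N(\bz))$, and the other poles contribute $E_0+\cdots+E_J$. The remaining integrals sum to $O_J(\ee^{-(J+1/2)\ell})$. Together with the bound for $E_J$, this proves (i).

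(ii) By definition, $Q(\ell)=R^{-1}\res_{s=0}\Gamma(s)^n\zeta(1+ns)Z(s)\ee^{s\ell}$. Euler's constant cancels in the Laurent expansion
$$\Gamma(s)^n\zeta(1+ns)=\frac{1+O(s^2)}{ns^{n+1}},$$
and (ii) follows.

(iii) Let $\tau\neq0$ and $m=0$. By Lemma \ref{lem:cluster} (i), at each point of the above contour, all but at most $n-1$ of the factors in (\ref{eq:Psi_bound}) are $O(1)$. So the term of index $\tau$ in $\Phi$ is $O(\ee^{-c|\tau|}\ell^{n-2})$. If $n\geq3$, then by Lemma \ref{lem:cluster} (ii) the poles have order at most $n-2$, so this term is also $O_\tau(\ell^{n-3})$. Dominated convergence gives $\Phi(\bt)=o(\ell^{n-2})$.

If $n\leq3$, then Lemma \ref{lem:cluster} shows that $\tau_0,\ldots,\tau_n$ are distinct. The poles are therefore at most simple, and their residues give (\ref{eq:Phi}). By (\ref{eq:Psi_bound}), the coefficients of this series are absolutely summable provided that
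$$|\tau_j-\tau_k|\gg|\tau|^{-C}\qquad(0\leq j<k\leq n)$$
for some $C$. For $n=2$, this follows from Lemma \ref{lem:cluster} (i).

For $n=3$, let $u,u'$ be a basis of $U$. Then $\tau$ solves the system
$$\sum_j\tau_j=0,\qquad\sum_j\tau_j\ln u_j=2\pi a,\qquad\sum_j\tau_j\ln u'_j=2\pi a',$$
with integers $a,a'\ll|\tau|$. By Cramer's rule, $\tau_j-\tau_k$ is a fixed nonzero multiple of a linear form in the numbers $\ln u_i$ and $\ln u_i'$, with integer coefficients $O(|\tau|)$. By \cite[Theorem 3.1]{Bak}, a nonzero linear form in fixed logarithms of algebraic numbers, with integer coefficients bounded by $H\geq2$, has absolute value at least $H^{-C}$ for some $C$ independent of $H$. This gives the required bound. \qed

\section{Application: Integers of equal norm}
\label{section:norm}

We prove Theorem \ref{th:norm} in two steps. We first show that $E$ oscillates on the hypersurfaces of constant norm. We then detect this oscillation at points of $\OO^+$.

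\begin{lemma}
\label{lem:oscillation}
There is $c>0$ such that, for arbitrarily large $\ell$, some $\bt,\bt'\in\RR_{>0}^n$ satisfy $N(\bt)=N(\bt')=\ee^{-\ell}$ and $E(\bt)-E(\bt')\geq c$.
\end{lemma}

\begin{proof}
Suppose that no $\Psi(\cdot,\tau)$ with $\tau\neq0$ has a pole on the line $\Re(s)=0$. Then $TE_0=0$, so Theorem \ref{th:fixed} (i) and Cauchy's estimates give $TE(\bt)\ll Y(\bt)^{-1/2}$ for large $Y(\bt)$. This contradicts Proposition \ref{prop:lower}, which applies with $b=1$ and $\kappa=\Delta$.

So some $\tau\neq0$ gives such a pole. The function
$$a(\ell):=\frac1R\sum_{\Re(s_0)=0}\res_{s=s_0}\Psi(s,\tau)\ee^{s\ell}$$
is then a nonzero finite linear combination of functions $\ell^k\ee^{\ii y\ell}$, with $k\geq0$ and $y\in\RR$. Hence it does not tend to $0$ as $\ell\to\infty$.

By Theorem \ref{th:fixed} (i), the mean of $E(\bt)\bt^{\ii\tau}$ over the torus $\{N(\bt)=\ee^{-\ell}\}/U$ equals $a(\ell)+o(1)$. Since $E$ is real there and $\bt^{\ii\tau}$ has mean zero, the absolute value of this mean is at most $\max E-\min E$.
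\end{proof}

\begin{proof}[Proof of Theorem \ref{th:norm}]
Take $\bt$ and $\bt'$ as in Lemma \ref{lem:oscillation}. We write $\bt=\bt_{r\by}$ and $\bt'=\bt_{r\by'}$, where $N(\by)=N(\by')=1$ and $r\asymp\ee^{(n+1)\ell/n}$. Since $E$ is $U$-invariant, we may assume that $\by$ and $\by'$ lie in a fixed compact subset of $\RR_{>0}^n$.

Let $H:=\ell^{n+1}$. Choose $\xi,\xi'\in\OO$ at bounded distance from $H\by^{1/n}$ and $H\by'^{1/n}$. For large $\ell$, they are totally positive, and
$$\frac{\xi^n}{N(\xi)}=\by+O(H^{-1}),\qquad\frac{\xi'^n}{N(\xi')}=\by'+O(H^{-1}).$$
We set
$$k:=\left\lfloor\frac r{N(\xi)N(\xi')}\right\rfloor,\qquad\alpha:=kN(\xi')\,\xi^n,\qquad\alpha':=kN(\xi)\,\xi'^n.$$
Since $r$ grows exponentially with $\ell$, we have $k\geq H$ for large $\ell$. So $\alpha$ and $\alpha'$ belong to $\OO^+$, they have the same norm, and
$$\alpha=r\big(\by+O(H^{-1})\big),\qquad\alpha'=r\big(\by'+O(H^{-1})\big).$$
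By Proposition \ref{prop:upper}, we have $\vartheta_jE\ll\ell^n$ near $\bt$ and $\bt'$. Therefore $E(\bt_\alpha)-E(\bt_{\alpha'})\geq c+O(1/\ell)$. As $\alpha$ and $\alpha'$ give the same $X$, Theorem \ref{th:expansion} shows that
$$\frac{p_K(\alpha)}{p_K(\alpha')}=(1+o(1))\exp\big(E(\bt_\alpha)-E(\bt_{\alpha'})\big)\geq\ee^c+o(1).$$
This exceeds $1+c$ for large $\ell$.
\end{proof}

\section{Annex}
\label{section:annex}

We prove Lemma \ref{lem:rho_lower}. Here constants and $o(1)$ terms depend only on $n$ and $\kappa$. The element $b$ of (\ref{eq:kappa}) creates a singularity of $\theta$ on the boundary of its domain, as in Hecke's study of the series $\sum_m\{m\xi\}z^m$ (see \cite{Hec22}). We isolate this singularity, and then transfer the resulting lower bound to real points.

Let $\bb:=(|b_1|,\ldots,|b_n|)$ and $\Lambda:=\bb^{-1}\mathfrak{d}^{-1}$. This lattice contains the vector $\sigma:=b/\bb\in\{\pm1\}^n$. By (\ref{eq:norm_dual}),
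\begin{equation}
|N(\gamma)|\geq\kappa^{-1}\qquad(\gamma\in\Lambda\setminus\{0\}). \label{eq:admissible}
\end{equation}
In particular, each unit cube contains $O(1)$ points of $\Lambda$. We set
$$\Theta(\bz):=\frac\kappa{\sqrt\Delta}\,\theta(\bb\bz),\qquad r(\bz):=\Theta(\bz)-\frac1{N(\bz)}=\frac\kappa{\sqrt\Delta}\,\rho(\bb\bz).$$
The function $\Theta$ is periodic under $2\pi\ii\Lambda$. By Proposition \ref{prop:upper},
\begin{equation}
|r(\bz)|+|Tr(\bz)|\ll_\phi\ln^{n-1}\big(2+|N(\bz)|^{-1}\big)\qquad(\bz\in\Sigma_\phi). \label{eq:r_bound}
\end{equation}
Let $D:=2^{1-n}\partial_2^2\cdots\partial_n^2$ and $G:=Dr$. We write $\bz'=(z_2,\ldots,z_n)$.

\begin{lemma}
\label{lem:singular}
Suppose that $0<|z_1|\leq1$ and $|\arg z_1|\leq\frac\pi4$, and that $z_j=w_j-2\pi\ii\sigma_j$ with $|w_j-\eta|\leq\eta/2$ for $2\leq j\leq n$. Then, uniformly as $\eta\to0^+$,
$$G(\bz)\prod_{j=2}^nw_j^3=\frac1{z_1+2\pi\ii\sigma_1}+o(1).$$
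\end{lemma}

\begin{proof}
Consider the function equal to $(\ee^{-z_1x_1}-\ee^{-x_1})\prod_{j\geq2}\frac12x_j^2\ee^{-z_jx_j}$ on $\RR_{>0}^n$ and to $0$ elsewhere. It is continuous and decays exponentially. Its Fourier transform is $O_\bz(\prod_j(1+|\xi_j|)^{-2})$, which is summable over $\Lambda$. We apply Poisson summation over $\bb\OO$, which has covolume $\kappa/\sqrt\Delta$. The term $\gamma=0$ accounts for $1/N(\bz)$, and we obtain
\begin{equation}
G(\bz)=G(1,\bz')+\sum_{\gamma\in\Lambda\setminus\{0\}}\left(\frac1{z_1+2\pi\ii\gamma_1}-\frac1{1+2\pi\ii\gamma_1}\right)\prod_{j=2}^n\frac1{(z_j+2\pi\ii\gamma_j)^3}. \label{eq:G}
\end{equation}
We multiply by $\prod_{j\geq2}w_j^3$ and treat three contributions.

i) We have $G(1,\bz')=D\Theta(1,\bz')+O(1)$. By periodicity, $D\Theta(1,\bz')$ is the value of $D\Theta$ at $(1+2\pi\ii\sigma_1,w_2,\ldots,w_n)$, and this point lies in a fixed sector. So (\ref{eq:r_bound}) and Cauchy's estimates give
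$$G(1,\bz')\prod_{j=2}^nw_j^3=\frac1{1+2\pi\ii\sigma_1}+O\big(\eta^{n-1}\ln^{n-1}(1/\eta)\big).$$

ii) The term $\gamma=\sigma$ contributes exactly $(z_1+2\pi\ii\sigma_1)^{-1}-(1+2\pi\ii\sigma_1)^{-1}$.

iii) Let $\gamma=\sigma+\nu$, with $\gamma\neq0$ and $\nu\neq0$. The difference in parentheses in (\ref{eq:G}) is
$$\ll\frac1{|\gamma_1|(1+|\gamma_1|)}\ll\frac1{(1+|\gamma_1|)^2}\prod_{j=2}^n(1+|\gamma_j|),$$
where we used (\ref{eq:admissible}) when $|\gamma_1|<1$. Since $1+|\gamma_j|\asymp1+|\nu_j|$, the contribution of $\gamma$ is
$$\ll\frac1{(1+|\nu_1|)^2}\prod_{j=2}^n(1+|\nu_j|)\min\left(1,\frac\eta{|\nu_j|}\right)^3\ll\prod_{j=1}^n\frac1{(1+|\nu_j|)^2}.$$
Let $A\geq1$. By the second bound, the terms with $|\nu|>A$ contribute $O(1/A)$ in total. There are $O(A^n)$ other terms, and each has $|\nu_2|\geq\kappa^{-1}A^{1-n}$ by (\ref{eq:admissible}). By the first bound, they contribute $O_A(\eta^3)$. As $A$ is arbitrary, the total is $o(1)$.

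Adding i), ii) and iii) proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rho_lower}]
Let $z_1:=1/V$ and $z_j:=\eta-2\pi\ii\sigma_j$ for $j\geq2$. At this point, Lemma \ref{lem:singular} and Cauchy's estimates give
$$|G|+|z_1\partial_1G|\ll\eta^{-3(n-1)},\qquad\partial_2G=\eta^{-3(n-1)-1}\left(\frac{-3}{z_1+2\pi\ii\sigma_1}+o(1)\right).$$
We have $DTr=(z_2\partial_2+2-z_1\partial_1)G$ and $|z_2|\geq2\pi$. So we can fix a small $\eta=\eta(n,\kappa)$, independent of $V$, such that $|DTr(\bz)|\geq1$. Let $\mathcal{K}$ be the union of the two closed discs of radius $\eta/2$ centered at $\eta\pm2\pi\ii$. By Cauchy's estimates,
\begin{equation}
\max_{\bz'\in\mathcal{K}^{n-1}}|Tr(z_1,\bz')|\gg1. \label{eq:K_lower}
\end{equation}

Fix an open rectangle $\Omega$, relatively compact in the right half-plane, that contains $\mathcal{K}$ and $[1,2]$. By (\ref{eq:r_bound}), there is $A\asymp\ln^{n-1}V$ such that $|Tr(z_1,\cdot)|\leq A$ on $\Omega^{n-1}$. Let $\delta A$ be the maximum of $|Tr(z_1,\cdot)|$ on $[1,2]^{n-1}$.

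By the two-constants theorem, there is $\beta=\beta(\Omega,\mathcal{K})\in(0,1)$ with the following property. A holomorphic function bounded by $1$ on $\Omega$, and by $x\leq1$ on $[1,2]$, is bounded by $x^\beta$ on $\mathcal{K}$. Applying this to the variables $z_2,\ldots,z_n$ in turn, and using (\ref{eq:K_lower}), we find $A\delta^{\beta^{n-1}}\gg1$. Hence $\delta A\gg(\ln V)^{-B_1}$, with $B_1:=(n-1)\beta^{1-n}$.

Let $\bz'\in[1,2]^{n-1}$ be a point where this maximum is attained, and set $\bt_0:=\bb\,(z_1,\bz')$. Then
$$|T\rho(\bt_0)|=\frac{\sqrt\Delta}\kappa\,\delta A\gg\sqrt\Delta\,(\ln V)^{-B_1},\qquad Y(\bt_0)=\frac V{\kappa z_2\cdots z_n},$$
which proves the lemma.
\end{proof}

\begin{thebibliography}{Rad59}

\bibitem[Bak75]{Bak}
A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem[BBL18]{BBL}
I. B\'ar\'any, J. Bureaux and B. Lund, Convex cones, integral zonotopes, limit shape, \emph{Adv. Math.} \textbf{331} (2018), 143--169.

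\bibitem[Bur14]{Bur}
J. Bureaux, Partitions of large unbalanced bipartites, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{157} (2014), 469--487.

\bibitem[DT20]{DT}
G. Debruyne and G. Tenenbaum, The saddle-point method for general partition functions, \emph{Indag. Math.} \textbf{31} (2020), 728--738.

\bibitem[HR18]{HR}
G. H. Hardy and S. Ramanujan, Asymptotic formulae in combinatory analysis, \emph{Proc. London Math. Soc.} (2) \textbf{17} (1918), 75--115.

\bibitem[Hec20]{Hec20}
E. Hecke, Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen II, \emph{Math. Z.} \textbf{6} (1920), 11--51.

\bibitem[Hec22]{Hec22}
E. Hecke, \"Uber analytische Funktionen und die Verteilung von Zahlen mod. eins, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{1} (1922), 54--76.

\bibitem[JKK23]{JKK}
S. W. Jang, B. M. Kim and K. H. Kim, The Sylvester theorem and the Rogers--Ramanujan identities over totally real number fields, arXiv:2311.18514.

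\bibitem[Ked12]{Ked}
K. S. Kedlaya, A construction of polynomials with squarefree discriminants, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), 3025--3033.

\bibitem[Mei53]{Mei53}
G. Meinardus, \"Uber das Partitionenproblem eines reell-quadratischen Zahlk\"orpers, \emph{Math. Ann.} \textbf{126} (1953), 343--361.

\bibitem[Mei56]{Mei56}
G. Meinardus, Zur additiven Zahlentheorie in mehreren Dimensionen I, \emph{Math. Ann.} \textbf{132} (1956), 333--346.

\bibitem[Mit78]{Mit}
T. Mitsui, On the partition problem in an algebraic number field, \emph{Tokyo J. Math.} \textbf{1} (1978), 189--236.

\bibitem[Rad50]{Rad50}
H. Rademacher, Additive algebraic number theory, in \emph{Proceedings of the International Congress of Mathematicians (Cambridge, Mass., 1950)}, vol. 1, 356--362.

\bibitem[Rad59]{Rad59}
H. Rademacher, On the Phragm\'en--Lindel\"of theorem and some applications, \emph{Math. Z.} \textbf{72} (1959), 192--204.

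\bibitem[Shi76]{Shi76}
T. Shintani, On evaluation of zeta functions of totally real algebraic number fields at non-positive integers, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{23} (1976), 393--417.

\bibitem[Shi77]{Shi77}
T. Shintani, On values at $s=1$ of certain $L$ functions of totally real algebraic number fields, in \emph{Algebraic Number Theory (Kyoto, 1976)}, Japan Soc. Promotion Sci., 1977, 201--212.

\bibitem[Skr94]{Skr}
M. M. Skriganov, Constructions of uniform distributions in terms of geometry of numbers, \emph{Algebra i Analiz} \textbf{6} (1994), no. 3, 200--230.

\bibitem[SZ23]{SZ}
D. Stern and M. Zindulka, Partitions in real quadratic fields, arXiv:2310.09980.

\bibitem[TW16]{TW}
N. Technau and M. Widmer, On a counting theorem of Skriganov, arXiv:1611.02649.

\bibitem[Zin24]{Zin}
M. Zindulka, Totally positive elements with $m$ partitions exist in almost all real quadratic fields, arXiv:2409.18080.

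\end{thebibliography}

\end{document}
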